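\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F_3}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rint}{relint}
\title{Non-collapsible subdivisions and evasive triangulations\\ of the $4$-simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

A convex or star-shaped set is contractible for an obvious reason. It is an old question whether this can be witnessed by collapsing an arbitrary linear subdivision of the set. Lickorish conjectured that it can for triangulations of a simplex, and Goodrick for star-shaped triangulations \cite[Pb.~5.5]{Kirby}. Convex simplicial $3$-balls are indeed collapsible \cite{Chil}, and even non-evasive \cite{ABtight}. For general dimension, Adiprasito's thesis \cite[Main Theorems 2 and 3]{Adi} contains two results, published with Benedetti in \cite{AB}:
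\begin{itemize}
\item[$\circ$] If $C$ is a polytopal subdivision of a $d$-polytope, then its derived subdivision $\sd C$ is collapsible.
\item[$\circ$] If $C$ is a star-shaped polytopal complex in $\R^d$, $d\ge3$, then $\sd^{d-2}C$ is non-evasive.
\end{itemize}
We determine the optimal number of derived subdivisions in both statements, in every dimension. The main work is to show that a subdivision becomes necessary in the first possible dimension.

\begin{main}\label{A}
For $d\ge4$, every $d$-polytope has a polytopal subdivision that is not collapsible, and whose faces of dimension less than $d$ are simplices. For $d\le3$, every polytopal subdivision of a $d$-polytope is collapsible.
\end{main}

\begin{main}\label{B}
For $d\ge4$, every $d$-polytope has an evasive triangulation.
\end{main}

\begin{main}\label{C}
Some star-shaped $3$-ball in $\R^3$ has an evasive triangulation.
\end{main}

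The matching upper bound does not depend on $d$.

\begin{main}\label{D}
If $C$ is a star-shaped polytopal complex, then $\sd C$ is non-evasive. If $C$ is convex, then already the partial derived subdivision that leaves all edges undivided is non-evasive.
\end{main}

Thus, the least $r$ for which $\sd^rC$ always has the indicated property is as follows. The entries $r=0$ in the last two rows are from \cite{ABtight}.
\begin{center}
\begin{tabular}{llcc}
Complexes $C$ & Property & $r=0$ & $r=1$\\ \hline
polytopal subdivisions of $d$-polytopes & collapsible & $d\le3$ & $d\ge4$\\
triangulations of $d$-polytopes & non-evasive & $d\le3$ & $d\ge4$\\
star-shaped simplicial complexes in $\R^d$ & non-evasive & $d\le2$ & $d\ge3$
\end{tabular}
\end{center}
We do not decide Lickorish's conjecture itself: some facets in Theorem~\ref{A} are not simplices, and the triangulations of Theorem~\ref{B} might be collapsible.

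\paragraph{Ansatz.}
Following Bing \cite{Bing}, Goodrick \cite{Good} and Lickorish \cite{Lick}, we obstruct collapses by a small subcomplex with a complicated complement; see \cite{BL} for knots and evasiveness. We measure the complement by Fox $3$-colorings \cite{Fox}. The difficulty is that a linear complex needs many faces to be knotted at all. For Theorem~\ref{A}, we therefore let many knotted blocks share few convex cells. For Theorems~\ref{B} and~\ref{C}, we use arcs that end on one another, a pattern familiar from Viglietta's spherical diagrams \cite{Vig}. For Theorem~\ref{D}, we order faces by their distance from a point, as is done for convex complexes in \cite{Adi,AB}, and let the induction run over unbounded complexes.

\subsection{Set-up}

All complexes are finite, geometric and face-to-face. The faces of a \emph{polyhedral} complex are convex polyhedra; it is \emph{polytopal} if they are bounded. We identify $\sd C$ with the order complex of the poset of nonempty faces. A face is \emph{free} if it is strictly contained in exactly one face, and an \emph{elementary collapse} removes both. A simplicial complex is \emph{non-evasive} if it is a point, or has a vertex whose link and deletion are non-evasive. Cones are non-evasive, and non-evasive complexes are collapsible \cite{KSS}. A collapsible complex collapses to any prescribed vertex, because collapses can be performed in order of decreasing dimension until a spanning tree remains.

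\begin{lemma}[Extension]\label{ext}
Let $D$ be a polytopal complex in the interior of a $d$-polytope $P$, whose faces of dimension less than $d$ are simplices. Then $D$ is a subcomplex of a subdivision of $P$ in which all faces not in $D$ are simplices.
\end{lemma}

\begin{proof}
Every finite fan of pointed real polyhedral cones is a subfan of a complete fan \cite{EI}. Apply this to the cones over the faces of $D$ and $\partial P$, placed at height one. The cones inside the cone over $P$ give a subdivision containing $D$. Now stellarly subdivide, by decreasing dimension, the faces that are neither simplices nor in $D$.
\end{proof}

\section{Non-evasiveness of derived subdivisions}

\begin{definition}[Slices]
Let $C$ be a polyhedral complex, $m\in|C|$, and $h\ne0$ a linear functional. For a face $\sigma\ni m$, set $T_\sigma:=\R_{\ge0}(\sigma-m)$. The nonempty sets $T_\sigma\cap\{h=-1\}$ form a polyhedral complex, the \emph{slice} $C(m,h)$. Its face poset is the poset of those faces $\sigma\ni m$ on which $h$ takes a value below $h(m)$.
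\end{definition}

\begin{proof}[\textbf{Proof of Theorem~\ref{D}}]
We prove the first statement for all polyhedral complexes in $\R^d$, by induction on $d$; the case $d=0$ is trivial. Let $0$ be a star-center, and let $m(\sigma)$ be the point of least norm in the face $\sigma$. If $\rho\subset\sigma$, then either $m(\rho)=m(\sigma)$ or $|m(\sigma)|<|m(\rho)|$. Group the faces according to $m(\sigma)$. We delete the groups from $\sd C$ by weakly decreasing norm.

Consider the group of a point $m\ne0$. Its least element is the face $\tau$ with $m\in\rint\tau$, and no face in a later group is contained in one of its members. Delete the members $\sigma\ne\tau$ by increasing dimension. When $\sigma$ is deleted, $\tau$ is the only remaining face below it, so the link of $\sigma$ is a cone.

The link of $\tau$ is now the order complex of the faces containing both $m$ and a point of smaller norm. This is $\sd C(m,h)$ for $h=\langle\cdot,m\rangle/|m|^2$. For $v\in T_\sigma$, $\lambda\ge0$ and small $\delta>0$, we have
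\[m+\delta(v-\lambda m)=(1-\delta\lambda)\Big(m+\frac{\delta}{1-\delta\lambda}v\Big)\in|C|.\]
Hence the union of the cones $T_\sigma$ contains $v-\lambda m$, and the slice is star-shaped with center $-m$. By induction, the link of $\tau$ is non-evasive. In the end only the group of $0$ remains, and its order complex is a cone.

For the second statement, stellarly subdivide the faces of dimension at least $2$, by decreasing dimension. Treat the vertices $v$ of $C$ from top to bottom with respect to a generic functional $h$. First delete the centers of the faces with lowest vertex $v$, by increasing dimension; their links are cones with apex $v$. If $v$ is the last vertex, we are done. Otherwise the link of $v$ is now $\sd C(v,h)$, with each edge $vw$ represented by $w$. This slice is nonempty and convex, so we may delete $v$ by the first part.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{A} for $d\le3$}]
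This is Chillingworth's argument. Treat the vertices $v$, except the lowest, from top to bottom. The faces of positive dimension with highest vertex $v$ correspond to the bounded faces of $C(v,h)$. An unbounded face of this convex slice contains no line, so it deformation retracts to its relative boundary. Hence the bounded faces form a contractible planar complex, which is collapsible. Lifting its collapse, and then removing $v$ with the last edge, removes all faces with highest vertex $v$.
\end{proof}

\section{Wall systems and their coverings}

\begin{definition}[Wall systems and colorings]
A \emph{wall system} in $\R^d$ is a pair $W\supset L$ of finite unions of polyhedra, with $\dim L=d-2$, such that near each point of $W\setminus L$ the set $W$ looks topologically like one hyperplane or two crossing hyperplanes. Along each crossing, one sheet is declared to \emph{pierce} the other.

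A \emph{coloring} is a locally constant $\F$-valued function on the non-crossing points of $W\setminus L$ with the following property. At each crossing, the pierced sheet has the same color $b$ on both sides, and the colors $a,a'$ of the piercing sheet satisfy
\begin{equation}\label{fox}a+a'+b=0.\end{equation}
\end{definition}

In our basic examples, $W$ is a union of convex $(d-1)$-dimensional \emph{walls}, and $L$ is the union of their relative boundaries. A wall $A$ pierces a wall $B$ if the hyperplane of $B$ cuts $A$ in two, and the section lies in $\rint B$, except possibly for a common vertex. These sections divide $A$ into \emph{pieces}, each of which carries one color.

A coloring $c$ defines a threefold covering $E_c$ of $\R^d\setminus L$. Take the trivial covering of $\R^d\setminus W$ with fiber $\F$, and glue it across a sheet of color $a$ by the involution $\rho_a(y)=2a-y$. This is consistent at crossings, as $\rho_b\rho_a\rho_b=\rho_{a'}$ by \eqref{fox}. Transport along a fixed path is \emph{linear in the pair} $(c,y)$. Over any open set in which only the color $0$ occurs, we have the \emph{zero section}.

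\begin{definition}[Suspension]
Let $(W,L)$ be a compact wall system in $\R^m$, $m<d$. Let $\Delta\subset\R^{d-m}$ be a simplex with $0$ in its interior, with gauge function $\gamma$. The \emph{suspension} consists of the join
\[W*\partial\Delta=\{((1-\gamma(z))p,z):p\in W,\ z\in\Delta\}\subset\R^d\]
and of $L*\partial\Delta$. It is a wall system with the same colorings. Its complement is connected if that of $W$ is.
\end{definition}

Now let $(W,L)$ be a wall system with connected complement in the interior of a $d$-polytope $P$. Let $C$ be a subdivision of $P$ with $L$ as a subcomplex, and suppose that we are given a collapse of $C$ to a vertex. The \emph{chambers} are the facets of $C$ and the closure of $\R^d\setminus P$.

For each coloring $c$, we choose a section of $E_c$ over every chamber, away from $L$. Over the outer chamber, take the zero section. For a facet $F$, the set $F\setminus L$ is convex, so $E_c$ is trivial over it. When $F$ is removed with a free $(d-1)$-face, the other chamber at that face already has a section; continue this section to $F\setminus L$. All these sections depend linearly on $c$. Call a $(d-1)$-face \emph{good} if the sections of its two chambers agree on it, and \emph{bad} otherwise. Being good is one linear condition on $c$.

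\begin{lemma}[First bad face]\label{bad}
If $c\ne0$, then there is a bad face. The first bad face to be removed is removed together with a free $(d-2)$-face of $L$. In particular, the dimension of the space of colorings is at most the number of $(d-2)$-faces of $L$ that the collapse uses as free faces.
\end{lemma}

\begin{proof}
If all faces are good, we obtain a section outside the $(d-2)$-skeleton. As $\R^d\setminus W$ is connected, this section is zero on both sides of every sheet. So $\rho_a(0)=0$ for every color $a$, and $c=0$.

Faces removed together with a facet are good. Hence the first bad face is removed with a free $(d-2)$-face $R$. All other $(d-1)$-faces containing $R$ were removed earlier, and are good. If $R\not\subset L$, then $E_c$ is trivial near a point of $\rint R$. Going around $R$ then shows that the last face is good too, a contradiction.
\end{proof}

\section{Non-collapsible subdivisions of convex polytopes}

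Fix $d\ge4$. Write $\R^d=H\times\R$, and let $t$ be the last coordinate.

\subsection{The building block}

\begin{lemma}\label{block}
There is a compact wall system $(W_0,L_0)$ in $\R^d$, with connected complement and a coloring $c_0\ne0$, such that $L_0$ is a pure simplicial complex. Moreover, for its facets $\tau_1,\dots,\tau_k$ there are open convex cones $\Omega_i$ and points $b_i\in\rint\tau_i$ with the following properties.
\begin{enumerate}
\item[(a)] There are pairwise linearly independent vectors $w_i\in\Omega_i\cap H$.
\item[(b)] The convex sets $S_i:=\tau_i\cup(\tau_i+\Omega_i)$ satisfy $S_i\cap S_j=\tau_i\cap\tau_j$ for $i\ne j$. Some linear functional is constant on $\tau_i$ and positive on $\Omega_i$.
\item[(c)] The coloring $c_0$ vanishes near $b_i$, and $b_i+\Omega_i$ misses $W_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For polytopes $X,Y$ and independent vectors $w,w'$, say that $(X,w)$ and $(Y,w')$ are \emph{apart} if
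\[(X+\lambda w)\cap(Y+\mu w')=\emptyset\quad\text{for all }\lambda,\mu\ge0,\ (\lambda,\mu)\ne(0,0).\]
Equivalently, the segment $[w,-w']$ misses the closed cone $\R_{\ge0}(Y-X)$. So this condition is open in $(w,w')$. Likewise, the condition that $b+\R_{>0}w$ misses a given polytope is open in $w$.

\smallskip\noindent\emph{Four triangles.}
Let $a_i$, $i\in\mathbb Z/4$, be the vertices of a tetrahedron in $\R^3$, and set $u_i:=a_{i+1}-a_i$. For small $\e>0$, let
\[A_i:=\conv\{a_i-u_i,\ a_{i+1}+u_i\pm\e u_{i+1}\}.\]
We call $a_i-u_i$ the tip of $A_i$, and the opposite edge its base. The triangles $A_i$ and $A_{i+2}$ are disjoint. The planes of $A_i$ and $A_{i+1}$ meet in the line through $a_{i+1}$ and $a_{i+2}$. This line meets $A_i$ in a short segment around $a_{i+1}$, which lies inside the median of $A_{i+1}$. Thus $A_i$ pierces the piece of $A_{i+1}$ that contains the tip.

Give the tip piece of $A_i$ the color $(-1)^i$, and its base piece the color $0$. This satisfies \eqref{fox}. The union of the triangles is homotopy equivalent to its nerve, a circle, so its complement is connected by Alexander duality.

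\smallskip\noindent\emph{Directions in $\R^3$.}
Choose a direction vector $u_e$ for each edge $e$ of $A_i$, pointing away from the tip for the two long edges. Choose $b_e\in\rint e$ within distance $O(\e)$ of $a_{i+1}+u_i$. As $\e\to0$, the rays $b_e+\R_{\ge0}u_e$ tend to rays from $a_{i+1}+u_i$ in the directions $u_i$ or $\pm u_{i+1}$. These miss the medians of the other triangles. So for small $\e$, our rays miss the other triangles. Perturb the twelve vertices slightly, so that moreover edges of different triangles span skew lines.

Let $\nu_i$ be normal to $A_i$. For small $\delta>0$, set $w_e:=u_e+\delta\nu_i$ for the long edges, and $w_e:=u_e-\delta\nu_i$ for the base. Then $b_e+\R_{>0}w_e$ misses all four triangles. Furthermore, any two pairs $(e,w_e)$ are apart:
\begin{itemize}
\item[$\circ$] For edges of different triangles this holds at $\delta=0$, hence for small $\delta$.
\item[$\circ$] A long edge and the base of $A_i$ move to opposite sides of its plane.
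\item[$\circ$] For the two long edges of $A_i$, project to its plane. They move outwards along two rays that share only the tip.
\end{itemize}

\smallskip\noindent\emph{Directions in $\R^d$.}
Let $(W_0,L_0)$ be the suspension. Its facets $\tau_i$ are the joins $e*\phi$ of an edge $e$ with a facet $\phi$ of $\Delta$. Let $w_i\in\R^3\times\{0\}\subset H$ be a small generic perturbation of $w_e$. Any two pairs $(e,w_i)$ are apart; for a common edge $e$, this is because $u_e,w_i,w_j$ are independent.

Hence the pairs $(\tau_i,w_i)$ are apart. Indeed, over $z\in\operatorname{int}\Delta$ we see a scaled copy of the picture in $\R^3$, and over $z\in\partial\Delta$ a common point would give $\lambda w_i=\mu w_j$. Set $b_i:=\frac12(b_e,z)$ for some $z\in\rint\phi$. Then $c_0$ vanishes near $b_i$, the ray $b_i+\R_{>0}w_i$ misses $W_0$, and $w_i$ is not parallel to $\tau_i$. By openness, we can take for $\Omega_i$ the cone over a small open ball around $w_i$.
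\end{proof}

\subsection{A grid of blocks}

A \emph{line of direction $i$} in $[n]^k$ consists of $n$ points that differ only in coordinate $i$. Let $Q:=\conv W_0$.

\begin{lemma}\label{grid}
For each $n\ge2$, there are affine automorphisms $g_r$, $r\in[n]^k$, such that the polytopes $Q_r:=g_rQ$ and $Y_\ell:=\conv\bigcup_{r\in\ell}Q_r$ satisfy the following.
\begin{enumerate}
\item[(i)] The intervals $t(Q_r)$ are pairwise disjoint.
\item[(ii)] If $r\ne r'$ lie on a line of direction $i$, then $g_r^{-1}Q_{r'}-Q\subset\Omega_i$.
\item[(iii)] If the lines $\ell,\ell'$ are disjoint, then so are $Y_\ell,Y_{\ell'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{shear} is a map $(p,t)\mapsto(p+tu+u',t+s)$ with $u,u'\in H$. Its linear part fixes $H$ pointwise. By induction on $j$, we construct shears $g_r$, $r\in[n]^j$, satisfying (i)--(iii) and
\begin{enumerate}
\item[(iv)] If $i>j$ and $r\notin\ell$, then $Q_r+\R_{\ge0}w_i$ misses $Y_\ell$.
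\end{enumerate}
For $j=0$, take the identity. Suppose the shears are given for $j-1$, and put $w:=w_j$. Let $\pi:\R^d\to H/\langle w\rangle$ and $\pi_i:\R^d\to H/\langle w,w_i\rangle$, $i>j$, be the projections that forget $t$. As $d\ge4$, some $u\in H$ has nonzero image under all of them. Applying $(p,t)\mapsto(p+Mtu,t)$ to the configuration preserves (i)--(iv). Taking $M$ large, we may therefore assume by (i) that the $Q_r$ have disjoint images under $\pi$ and under each $\pi_i$.

Consider the one-parameter group
\[\varphi^s(p,t):=\big(p+(2st+s^2)w,\ t+s\big).\]
It leaves $\pi$ and the $\pi_i$ invariant. Uniformly for bounded $y,y'$, we have
\begin{equation}\label{lim}s^{-2}(\varphi^s(y)-y')\longrightarrow w\qquad\text{as }|s|\to\infty.\end{equation}
For $R$ large, set $g_{(r,a)}:=\varphi^{aR}g_r$, $a\in[n]$. The layers $a=\mathrm{const}$ have disjoint ranges of $t$. This gives (i), and the conditions involving only old directions follow by induction. For direction $j$, condition (ii) follows from \eqref{lim}, condition (iv) by applying $\pi_i$, and condition (iii) for two parallel lines by applying $\pi$.

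It remains to separate $\ell'=\{r\}\times[n]$ from $\ell\times\{a\}$ when $r\notin\ell$. By (iv) for $j-1$, there is an open convex cone $\Omega\ni w$ such that $Q_r\cup(Q_r+\Omega)$ misses $Y_\ell$. By \eqref{lim}, this convex set contains $\varphi^{-aR}Y_{\ell'}$ for large $R$.
\end{proof}

\subsection{Conclusion of proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{A} for $d\ge4$}]
Take $n>k$. Let $(W,L)$ be the disjoint union of the blocks $g_r(W_0,L_0)$; its complement is connected. For $x\in\F^{[n]^k}$, color block $r$ by $x_rc_0$.

For a line $\ell$ of direction $i$, define the \emph{hub} $Z_\ell:=\conv\bigcup_{r\in\ell}g_r\tau_i$. Choose open convex neighborhoods $Y_\ell^+$ of the $Y_\ell$ that still satisfy (iii). By (ii),
\begin{equation}\label{hub}Z_\ell\subset Y_\ell^+\cap\bigcap_{r\in\ell}g_rS_i.\end{equation}
By Lemma~\ref{block}(b), each $g_r\tau_i$ is a face of $Z_\ell$. Two hubs are disjoint unless their lines meet in a point $r$, and then they intersect in the common face $g_r(\tau_i\cap\tau_j)$. So the hubs and their faces form a polytopal complex containing $L$.

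We may enlarge the hubs to simplicial $d$-polytopes. Indeed, outside the faces $g_r\tau_i$, the hub lies in the open set $Y_\ell^+\cap\bigcap_{r\in\ell}g_r(\tau_i+\Omega_i)$, and adding vertices from this set preserves \eqref{hub}. First add points to reach dimension $d$. Then stellarly subdivide the proper faces that are not simplices, by decreasing dimension, each time adding a point just beyond the face \cite{ES}.

Scale the configuration into the interior of the given polytope, and extend the hubs to a subdivision $C$ by Lemma~\ref{ext}. Suppose that $C$ is collapsible, and consider the sections of Section~3.

Let $r,r'\in\ell$ be consecutive in the order given by (i). The open segment from $g_rb_i$ to $g_{r'}b_i$ lies in $Z_\ell$. It misses blocks $r$ and $r'$ by (ii) and Lemma~\ref{block}(c). It misses the other blocks of $\ell$ by (i), and those outside $\ell$ by (iii). Thus, if the section of $Z_\ell$ is zero near one of the points $g_rb_i$, it is zero near all of them. This is a single linear condition on $x$ for each hub. There are $kn^{k-1}<n^k$ hubs, so some $x\ne0$ satisfies all these conditions.

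By Lemma~\ref{bad}, the first bad face for this $x$ is removed with some $g_r\tau_i$. All other $(d-1)$-faces around $g_r\tau_i$ are good, and one of the chambers around it is a hub whose section is zero near $g_rb_i$. Hence the sections of all these chambers are zero near $g_rb_i$. So the face in question is good, a contradiction.
\end{proof}

\section{Evasive triangulations of convex polytopes}

A non-evasive complex has collapses that are economical on boundaries of simplices. This replaces the hubs.

\begin{lemma}\label{econ}
Let $K$ be non-evasive and $j\ge0$. Let $\mathcal L$ be a family of subcomplexes, each a $j$-simplex or the boundary of a $(j+1)$-simplex, no two sharing a $(j-1)$-face. Suppose that $m$ of them are boundaries. Then $K$ has a collapse to a vertex that uses at most $m$ of their $j$-faces as free faces.
\end{lemma}

\begin{proof}
If $j=0$, there is at most one member, as all members contain the empty face. Collapse $K$ to one of its vertices.

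For $j\ge1$, use induction on the number of vertices. Let $v$ have non-evasive link and deletion. In the link, take the links of the members containing $v$, with $j-1$ in place of $j$. In the deletion, take the members not containing $v$, and the facet opposite to $v$ in each boundary containing $v$. Both families satisfy the hypothesis, and together they contain $m$ boundaries. The collapse of the link lifts to a collapse of $K$ to $K-v$, which we follow by the collapse of $K-v$.
\end{proof}

\begin{lemma}\label{torus}
There is a wall system in $\R^4$ of $36$ tetrahedra with common vertex $0$, whose boundaries meet only in $0$, and whose space of colorings has dimension at least $37$.
\end{lemma}

\begin{proof}
Set $q(s):=(\cos\frac{\pi s}6,\sin\frac{\pi s}6)$ and $p(\alpha,\beta):=q(\alpha)\otimes q(\beta)\in S^3$. The map $p$ identifies $\R^2/\langle(12,0),(6,6)\rangle$ with a Clifford torus, and takes axis-parallel lines to great circles. The $72$ images of integer points are the \emph{nodes}. For small $\e>0$, our tetrahedra are indexed by the nodes with $\alpha+\beta$ even:
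\begin{align*}
&\conv\{0,\ p(\alpha-\tfrac13,\beta),\ p(\alpha+\tfrac{10}3,\beta)\pm\e\,p(\alpha+2,\beta+3)\},&&\alpha+\beta\equiv0\bmod4,\\
&\conv\{0,\ p(\alpha,\beta-\tfrac13),\ p(\alpha,\beta+\tfrac{10}3)\pm\e\,p(\alpha+3,\beta+2)\},&&\alpha+\beta\equiv2\bmod4.
\end{align*}
Seen from $0$, each is a thin triangle along a horizontal or vertical arc through four nodes, which we number $0,1,2,3$ in increasing direction. Arcs meet only at nodes, and tetrahedra with disjoint arcs meet only in $0$. Every node lies on exactly two arcs, where it has numbers $(j,j')=(1,3)$ or $(2,0)$. We claim that the tetrahedron $T$ with number $j$ pierces the tetrahedron $T'$ with number $j'$.

Let $p=p(\alpha,\beta)$ be the node, and $e,e'$ the unit tangents of the two arcs. With $\nu:=p(\alpha+3,\beta+3)$, they form an orthonormal basis. The vectors multiplied by $\e$ in $T$ and $T'$ are
\[u=e'\cos\psi+\nu\sin\psi,\qquad u'=e\cos\psi'+\nu\sin\psi',\]
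where $\psi=(2-j)\frac\pi6$ and $\psi'=(2-j')\frac\pi6$. As $\sin\psi'\neq0$, the hyperplane of $T'$ is transverse to $e$. The two hyperplanes meet in the span of $p$ and
\[v:=u\sin\psi'+e\sin\psi\cos\psi'=u'\sin\psi+e'\sin\psi'\cos\psi.\]
Let $\mu_j:=\sin((j+\frac13)\frac\pi6)/\sin\frac{11\pi}{18}$. This is the coefficient of the final point of an arc when node $j$ is written as a combination of the arc's two ends. For small $s$, the point $p+sv$ lies in the cone over $T$, respectively $T'$, if and only if
\[|s\sin\psi'|\le\e(\mu_j+O(s)),\qquad\text{respectively}\qquad|s\sin\psi|\le\e(\mu_{j'}+O(s)).\]
We have $\mu_j|\sin\psi|<\mu_{j'}|\sin\psi'|$. For $j=2$ the left side vanishes, and for $j=1$ the inequality reads $\sin40^\circ<\sin100^\circ$. So apart from $0$, the section of $T$ lies in the relative interior of the cone over $T'$. Finally, the ray through $p$ leaves $T$ before it leaves $T'$, by a margin independent of $\e$, since the chord of an arc is closer to $0$ at its inner nodes. This proves the claim.

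Each tetrahedron is thus cut at its nodes $1$ and $2$ into three pieces, and the outer two are pierced at nodes $0$ and $3$. We have $108$ colors subject to $72$ equations \eqref{fox}, one for each node. Each color occurs in exactly two equations, belonging to consecutive nodes of an arc. So the sum of the equations with signs $(-1)^{\alpha+\beta}$ vanishes identically, and the solution space has dimension at least $37$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{B}}]
Take the wall system of Lemma~\ref{torus}, suspended to $\R^d$ if $d>4$. It is compact and star-shaped, so its complement is connected. Suspension replaces the common vertex $0$ by the $(d-4)$-simplex $\Delta$. Hence $L$ is a union of $36$ boundaries of $(d-1)$-simplices, no two of which share a $(d-3)$-face.

Scale the system into the given polytope, and extend $L$ to a triangulation by Lemma~\ref{ext}. If it were non-evasive, then Lemma~\ref{econ} with $j=d-2$ and Lemma~\ref{bad} would bound the dimension of the space of colorings by $36$.
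\end{proof}

\section{An evasive star-shaped $3$-ball}

Here we use unbounded walls, whose unbounded edges are hidden in radial holes.

\begin{proof}[\textbf{Proof of Theorem~\ref{C}}]
\emph{(1) One wall system.}
Let $q_i\in\R^2$, $i\in\mathbb Z/5$, be the unit vector at angle $2\pi i/5$. Let $R_i:=\{sq_i:s\ge1\}$, and let $S_i$ be the segment $[3q_{i-1},6q_{i+1}]$, slightly prolonged at both ends. It crosses $R_{i-1}$ and $R_{i+1}$, crosses $R_i$ at distance $4\cos\frac{2\pi}5\in(1,2)$ from $0$, and crosses each of $S_{i\pm1}$ once. There are no other intersections. With distinct numbers $h_i\in(2,3)$, define the walls
\[\widehat R_i:=\{(sq_i,z):s\ge1,\ |z|\le s\},\qquad\widehat S_i:=S_i\times[-h_i,h_i].\]
At each crossing, the lower wall pierces the taller one. In particular, $\widehat R_i$ pierces $\widehat S_i$, which pierces $\widehat R_{i\pm1}$.

Give color $0$ to the pieces containing vertices of the walls, color $1$ to the other pieces of the $\widehat S_i$, and color $-1$ to the unbounded pieces. This satisfies \eqref{fox}; call the coloring $c_0$. The walls have $30$ vertices, which are pairwise linearly independent. Their unbounded edges have the form $\{\lambda v:\lambda\ge1\}$.

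Take a small circle around $3q_4$, and lift it to a loop $\omega$ that has height $0$ over $S_0$ and height $4$ over $R_4$. This loop crosses the walls exactly twice, in colors $0$ and $1$.

\smallskip\noindent\emph{(2) Thirty-one copies.}
Let $X\subset\R^2\setminus\{0\}$ be the union of the $R_i$ and $S_i$, and choose generic linear maps $f_1,\dots,f_{31}:\R^2\to\R^3$. The sets $f_jX$ are disjoint, and their rays have distinct directions. For every endpoint $p$ of $X$, the segments $[f_jp,f_lp]$ meet these sets only in their ends.

Extend $f_j$ to a linear automorphism $g_j$ that makes the third basis vector very short. Then the $31$ copies of the wall system are disjoint; call their union $(W,L)$. For each of the $30$ vertices $v$, add all \emph{bridges} $[g_jv,g_lv]$, $j\ne l$. They meet only pieces of color $0$. The loop $g_j\omega$ misses the bridges and the other copies. Since the vertices $v$ are pairwise independent, a small perturbation of the $g_j$ makes the bridges meet $L$ and one another only in common endpoints.

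Let $G$ be the graph formed by the bridges and the bounded edges of the walls. Its vertices are covered by $30$ cliques. For $x\in\F^{31}$, color copy $j$ by $x_jc_0$, and let $E_x$ be the associated covering. It has a section $s_x$ near $G$, away from $L$: along an edge of a wall take the color of the adjacent piece, and along a bridge take $0$. This is consistent by \eqref{fox}, and is zero near every vertex of $G$.

\smallskip\noindent\emph{(3) The ball.}
Take a large cube centered at $0$. For each unbounded edge $\{\lambda v:\lambda\ge1\}$, remove $v+\Omega$, where $\Omega\ni v$ is an open polyhedral cone. Choose these holes so narrow that their closures are disjoint, miss $0$ and the loops $g_j\omega$, and meet $G$ only in their apices. If $y\in v+\overline\Omega$ and $\lambda>1$, then $\lambda y\in v+\Omega$. So every ray from $0$ meets the boundary of the remaining set $B$ exactly once, and $B$ is a star-shaped ball. Moreover, $L\cap B\subset G$.

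Triangulate $\partial B$ with the apices among the vertices. Lemma~\ref{ext}, applied to $G\cup\partial B$ in a larger cube, gives a triangulation $K$ of $B$ containing $G$.

\smallskip\noindent\emph{(4) Evasiveness.}
Suppose that $K$ is non-evasive. Order its vertices $v_1,v_2,\dots$ so that, for $i>1$, the link of $v_i$ in the subcomplex induced by $v_1,\dots,v_i$ is nonempty and connected. Choose an edge $e_i$ from $v_i$ to an earlier vertex, and choose it in $G$ whenever possible. In each of the $30$ cliques, this is possible for all but the first vertex.

Let $O(\sigma)$ be the open star of a face $\sigma$, with $G$ removed. For each vertex $v\in G$, let $y_v$ be the section of $E_x$ over $O(v)$ that is zero near $v$. For each other vertex, let $y_v$ be an arbitrary section over the contractible set $O(v)$; this is one unknown in $\F$. Call an edge $vw$ \emph{good} if $y_v=y_w$ on the connected set $O(vw)$. This is one linear condition on $(x,y)$. The edges of $G$ are always good, because both sections agree with $s_x$ along them.

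If $m$ vertices lie outside $G$, we have $m+31$ unknowns, and at most $m+30$ of the edges $e_i$ lie outside $G$. So some $(x,y)\ne0$ makes all $e_i$ good. If two edges of a triangle are good, then so is the third. As the links above are connected, induction on $i$ shows that all edges are good. Thus the $y_v$ combine to a section over $B\setminus G$.

Transport along $g_j\omega$ is the translation by $\pm2x_j$, so the existence of a section forces $x=0$. But then the section is constant on the connected set $B\setminus G$, and it vanishes near $G$. Hence $y=0$ as well, a contradiction.
\end{proof}

\end{document}
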